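\documentclass[reqno,oneside]{amsart}
\usepackage[textwidth=16.1cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathbb{B}^{(\alpha)}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\defas}{\coloneqq}
\newcommand{\Wel}{W^{\rm el}}
\newcommand{\Wcpl}{W^{\rm cpl}}
\newcommand{\Win}{W^{\rm in}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
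\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}

\title[A short derivation of the thermoviscoelastic von K\'arm\'an theory]
{A short derivation of the von K\'arm\'an plate theory for thermoviscoelastic solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Badal, Friedrich, and Machill proved that weak solutions of quasistatic nonlinear
thermoviscoelasticity on a thin plate converge to solutions of a viscous von K\'arm\'an
system coupled to a heat equation. We give a shorter proof of their theorem. The required
Korn inequality follows directly from the Ne\v{c}as inequality on a fixed domain, and it
also takes the place of geometric rigidity. All bounds on the temperature come from one
family of truncations, and the plate equations from one family of test functions. The
argument shows, in addition, that neither the regularization of the dissipation rate nor
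the assumption on the thermal expansion matrix is needed.
\end{abstract}

\maketitle

\section{Introduction}

Plate theories replace the equations of a thin body by equations on its mid-plane.
{\sc Friesecke, James, and M\"uller} \cite{FJM02,FJM06} derived a hierarchy of such
theories from nonlinear elastostatics by means of their geometric rigidity estimate. Later
work treats equilibria \cite{MP}, elastodynamics \cite{AMM}, and viscoelastic plates
\cite{FK} and rods \cite{NR}. This note concerns the extension to heat-conducting plates
due to {\sc Badal, Friedrich, and Machill} \cite{BFM}.

The underlying model is that of {\sc Mielke and Roub\'{\i}\v{c}ek} \cite{MR} for
second-grade materials in the Kelvin-Voigt rheology. The deformation $y$ and the
temperature $\theta$ solve
\begin{equation}\label{eq:3D}
\begin{aligned}
-\diver\big(\partial_FW(\nabla y,\theta)+\partial_{\dot F}R(\nabla y,\nabla\dot y,\theta)
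 -\diver\partial_GH(\nabla^2y)\big)&=f_he_3,\\
\partial_t\Win(\nabla y,\theta)-\diver\big(\mathcal K(\nabla y,\theta)\nabla\theta\big)
 &=\xi+\partial_F\Wcpl(\nabla y,\theta):\nabla\dot y,
\end{aligned}
\end{equation}
where $W=\Wel+\Wcpl$ is the free energy, $\Win$ the thermal part of the internal energy,
and $\xi=2R$ the dissipation rate. Existence, time discretization, and linearization are
studied in \cite{BFHKM,BFK,BFKM,MR}. Consider a plate of thickness $h$ with mechanical
energy of order $h^4$ per unit volume and temperature of order $h^\alpha$, where
$2\le\alpha\le4$. By \cite[Theorem~2.6]{BFM}, suitably rescaled solutions converge as
$h\to0$ to a solution of the viscous von K\'arm\'an equations and of a linear heat equation.
Thermal expansion survives in the limit if $\alpha=2$, and viscous heating if $\alpha=4$.
For $\alpha<4$, the heat source $\xi$ is replaced there by $\min\{\xi,\xi^{\alpha/4}\}$.

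The proof in \cite{BFM}, the only one we know of, has three parts. A Korn inequality with
variable coefficients on thin domains is deduced from a theorem of {\sc Pompe} \cite{Pompe}
by a compactness argument and two coverings. A priori bounds are derived for a regularized
system, using an $\alpha$-dependent energy and weighted gradient estimates. Finally, the
limit is identified with the help of geometric rigidity, the moments of the stress, an
ordinary differential equation for the transverse strains, and the $\Gamma$-convergence
result of \cite{FK}.

We replace each of these parts by a shorter argument. First, if $F=\nabla y$ has a small
gradient, then $F^T\nabla\vphi$ is almost curl-free. The classical proof of Korn's
inequality from the Ne\v{c}as inequality therefore applies to this field on the rescaled
domain, and gives the factor $1/h$ at once. The Green--St.~Venant strain $E$ satisfies
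\begin{equation}\label{eq:E}
E\defas\tfrac12(F^TF-\Id)=\sym\big(\tfrac12(F+\Id)^T(F-\Id)\big),\qquad
\dot E=\sym(F^T\dot F),
\end{equation}
so the same inequality controls both $F-\Id$ and $\dot F$. Second, we test the heat equation
only with $\min\{\theta,k\}$. The level $k=1$ closes the energy estimate for all $\alpha$
simultaneously, because the thermal stress is bounded by $C\min\{\theta,1\}$. The remaining
levels give the bounds on $\theta$ and $\nabla\theta$. Third, we work with $E$ and the
second Piola-Kirchhoff stress. Both are symmetric, so that no rotations have to be factored
out, and a Kirchhoff-Love test function yields the plate equations directly. Strong
convergence of the strain rate is then needed only for $\alpha=4$.

The individual tools are known. The proof of Korn's inequality by negative norms is found
in \cite{DL}, and {\sc Lewintan and Neff} \cite{LN} used it for fields that are not
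gradients. The passage from truncations to level-set estimates is the method of
\cite{BBGGPV}, and the resulting exponents are those of {\sc Boccardo and Gallou\"et}
\cite{BG}. Our treatment of the discrete time derivative by a Legendre transform follows
{\sc Alt and Luckhaus} \cite{AL}. The second Piola-Kirchhoff stress is the variable of
{\sc Ciarlet}'s formal derivation \cite{Ciarlet}, and the comparison of energy balances for
$\alpha=4$ is taken from \cite{BFK,BFM,MR}. Like \cite{BFM}, we rely on the existence theory
at fixed thickness, see Theorem~\ref{thm:scheme}. We quote no estimate that is uniform in $h$.

Section~\ref{sec:model} contains the setting and the statements. We prove the Korn inequality
in Section~\ref{sec:korn} and the a priori bounds in Section~\ref{sec:apriori}. The limit
$h\to0$ is taken in Section~\ref{sec:limit}.

\section{The model and main results}\label{sec:model}

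\subsection*{Notation}
Let $\Omega'\subset\R^2$ be a bounded Lipschitz domain with boundary $\Gamma'$, and let
$\Gamma_D'\subset\Gamma'$ be nonempty and relatively open. The products of these three sets
with $(-\frac12,\frac12)$ are denoted by $\Omega$, $\Gamma$, and $\Gamma_D$, and $I=[0,T]$.
We write $x=(x',x_3)$, $\nabla'=(\partial_1,\partial_2)$, $e(u)=\sym\nabla'u$, and
\[
\nabla_h=(\partial_1^h,\partial_2^h,\partial_3^h)\defas(\partial_1,\partial_2,h^{-1}\partial_3),
\qquad \av{w}\defas\int_{-1/2}^{1/2}w\,{\rm d}x_3,\qquad T_ks\defas\min\{s,k\}.
\]
A dot is a time derivative, and $\|\cdot\|_q$ is the $L^q$-norm in space. The upper-left
$2\times2$ block of $A\in\R^{3\times3}$ is $A''$, and $\diag(X,c)$ is the block diagonal
matrix with blocks $X\in\R^{2\times2}$ and $c\in\R$. For $a,b\in\R^2\subset\R^3$ we set
$a\odot b=\sym(a\otimes b)$ and
\begin{equation}\label{eq:J}
J(b)\defas e_3\otimes b-b\otimes e_3,\qquad\text{so that}\qquad
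J(a)^TJ(b)=\diag(a\otimes b,\,a\cdot b).
\end{equation}
Constants $C$ never depend on $h\in(0,1]$, $t$, or $k$.

\subsection{The three-dimensional setting}
The constitutive assumptions are those of \cite{BFM}. Fix $p>4$ and $0<c_0<C_0$. The
potentials $\Wel$, $H$, and $\Wcpl$ are frame indifferent, i.e., invariant under
multiplication of their tensor argument by rotations from the left.
\begin{itemize}[leftmargin=2.5em]
\item[(W)] $\Wel\colon GL^+(3)\to\R_+$ is continuous, $C^3$ near $SO(3)$, and zero on
$SO(3)$. It satisfies $\Wel(F)\ge c_0\dist^2(F,SO(3))$ and
$\Wel(F)\ge c_0(|F|^2+(\det F)^{-q_0})-C_0$ for some $q_0\ge\frac{3p}{p-3}$.
\item[(H)] $H\colon\R^{3\times3\times3}\to\R_+$ is convex and $C^1$, with $H(0)=0$,
$c_0|G|^p\le H(G)\le C_0(1+|G|^p)$, and $|\partial_GH(G)|\le C_0|G|^{p-1}$.
\item[(C)] $\Wcpl\colon GL^+(3)\times\R_+\to\R$ is continuous, $C^2$ for $\theta>0$, and zero
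for $\theta=0$. Moreover,
$|\Wcpl(F,\theta)-\Wcpl(\tilde F,\theta)|\le C_0(1+|F|+|\tilde F|)|F-\tilde F|$ and
\[
|\partial_F^2\Wcpl|\le C_0,\qquad
|\partial_{F\theta}\Wcpl|\le\frac{C_0(1+|F|)}{\max\{\theta,1\}},\qquad
c_0\le c_V\defas-\theta\partial_\theta^2\Wcpl\le C_0 .
\]
Both $c_V$ and $\partial_{F\theta}\Wcpl$ extend continuously to $\theta=0$.
\item[(D)] $R(F,\dot F,\theta)=2D(F^TF,\theta)\dot E:\dot E$ with $\dot E=\sym(F^T\dot F)$.
Here, $D$ is a continuous family of symmetric operators on $\R^{3\times3}_{\rm sym}$ with
eigenvalues in $[c_0,C_0]$.
\item[(K)] $\mathcal K(F,\theta)=\det(F)F^{-1}\K(\theta)F^{-T}$, where
$\K\colon\R_+\to\R^{3\times3}_{\rm sym}$ is continuous with eigenvalues in $[c_0,C_0]$.
\end{itemize}
We set $W=\Wel+\Wcpl$, $\Win=\Wcpl-\theta\partial_\theta\Wcpl$, and $\xi=2R$. Then
$\partial_{\dot F}R=4FD\dot E$, $\xi=4D\dot E:\dot E$, and
\begin{equation}\label{eq:primitives}
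\Win(F,\theta)=\int_0^\theta c_V(F,s)\,{\rm d}s,\qquad
\partial_F\Wcpl(F,\theta)=\int_0^\theta\partial_{F\theta}\Wcpl(F,s)\,{\rm d}s.
\end{equation}
Fix $\alpha\in[2,4]$. The heat source is
\[
g(F,\dot F,\theta)\defas\zeta\big(\xi(F,\dot F,\theta)\big)+\partial_F\Wcpl(F,\theta):\dot F,
\]
where either $\zeta(s)=\min\{s,s^{\alpha/4}\}$, as in \cite{BFM}, or $\zeta(s)=s$, as in
\eqref{eq:3D}. In both cases, $\zeta$ is Lipschitz, $0\le\zeta(s)\le s$, and $\zeta(s)=s$ if
$\alpha=4$.

We work on the rescaled plate $\Omega$ from the start. The deformations and their mechanical
energy are
\[
\mathcal S_h\defas\{y\in W^{2,p}(\Omega;\R^3)\colon y=(x',hx_3)\text{ on }\Gamma_D\},\qquad
\M(y)\defas\int_\Omega\Wel(\nabla_hy)+H(\nabla_h^2y).
\]
Given $y$, we write $F=\nabla_hy$ and define $E$ by \eqref{eq:E}. Constitutive functions
without arguments are evaluated at $(F,\dot F,\theta)$. The data are $y_0^h\in\mathcal S_h$
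with finite energy, $\theta_0^h\in L^2_+(\Omega)$, a vertical force
$f_h\in W^{1,1}(I;L^2(\Omega'))$, an external temperature
$\theta_\flat^h\in L^2_+(I\times\Gamma)$, and a constant $\kappa\ge0$. The index $+$ marks
nonnegative functions, and $F_0^h=\nabla_hy_0^h$.

\begin{definition}[Weak solution]
A \emph{weak solution} is a pair $y\in L^\infty(I;\mathcal S_h)\cap H^1(I;H^1(\Omega;\R^3))$,
$\theta\in L^1(I;W^{1,1}(\Omega))$ with $y(0)=y_0^h$, $\inf\det F>0$, and $\theta\ge0$ such that
\begin{equation}\label{eq:mech3D}
\int_I\int_\Omega(\partial_FW+\partial_{\dot F}R):\nabla_h\vphi
+\partial_GH(\nabla_h^2y)\cdot\nabla_h^2\vphi=\int_I\int_\Omega f_h\vphi_3
\end{equation}
for all $\vphi\in C^\infty(I\times\overline\Omega;\R^3)$ vanishing on $I\times\Gamma_D$, and
\begin{equation}\label{eq:heat3D}
\int_I\int_\Omega\big(\mathcal K\nabla_h\theta\cdot\nabla_h\vphi-\Win\dot\vphi-g\vphi\big)
+\kappa\int_I\int_\Gamma(\theta-\theta_\flat^h)\vphi
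=\int_\Omega\Win(F_0^h,\theta_0^h)\vphi(0)
\end{equation}
for all $\vphi\in C^\infty(I\times\overline\Omega)$ with $\vphi(T)=0$.
\end{definition}

Such a $y$ is continuous in time with values in $C^1(\overline\Omega)$, and weakly
continuous with values in $W^{2,p}$. We single out the solutions which obey the inequalities
obtained by formally testing with $\dot y$ and $T_k\theta$. Let
\begin{equation}\label{eq:Psi}
\Lambda(F,a)\defas\int_0^a\Win(F,s)\,{\rm d}s,\qquad
\Psi_k(F,\theta)\defas\Win(F,\theta)\,T_k\theta-\Lambda(F,T_k\theta)
=\int_0^\theta c_V(F,s)\,T_ks\,{\rm d}s .
\end{equation}

\begin{definition}[Admissible solution]
A weak solution is \emph{admissible} if
\begin{equation}\label{eq:A1}
\M(y(t))\le\Phi(t)\defas\M(y_0^h)+\int_0^t\int_\Omega
\big(f_h\dot y_3-\xi-\partial_F\Wcpl:\dot F\big)\qquad\text{for all }t\in I,
\end{equation}
and if for every $k>0$ we have $T_k\theta\in L^2(I;H^1(\Omega))$ and, for a.e.\ $t\in I$,
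\begin{equation}\label{eq:A2}
\begin{aligned}
&\int_\Omega\Psi_k(F(t),\theta(t))+\int_0^t\int_\Omega\mathcal K\nabla_hT_k\theta\cdot\nabla_hT_k\theta\\
&\qquad\le\int_\Omega\Psi_k(F_0^h,\theta_0^h)
+\kappa\int_0^t\int_\Gamma\theta_\flat^h\,T_k\theta_\flat^h
+\int_0^t\int_\Omega\big(g\,T_k\theta-\partial_F\Lambda(F,T_k\theta):\dot F\big).
\end{aligned}
\end{equation}
\end{definition}

\begin{proposition}[Existence]\label{prop:existence}
For every $h\in(0,1]$ there exists an admissible solution.
\end{proposition}

\subsection{Compactness and limiting variables}
To a pair $(y^h,\theta^h)$ we associate
\begin{equation}\label{eq:scaled}
u^h\defas h^{-2}\av{(y_1^h,y_2^h)-x'},\qquad v^h\defas h^{-1}\av{y_3^h},\qquad
\mu^h\defas h^{-\alpha}\av{\theta^h},
\end{equation}
and we define $u_0^h$, $v_0^h$, $\mu_0^h$ in the same way. Along a sequence $h\to0$, we assume
\begin{equation}\label{eq:data}
\begin{gathered}
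\M(y_0^h)\le Ch^4,\qquad
\|\theta_0^h\|_2+\|\theta_\flat^h\|_{L^2(I\times\Gamma)}\le Ch^\alpha,\\
h^{-3}f_h\to f\ \text{ in }L^2(I\times\Omega'),\qquad
h^{-\alpha}\av{\theta_\flat^h}\weakly\mu_\flat\ \text{ in }L^2(I\times\Gamma').
\end{gathered}
\end{equation}

\begin{proposition}[Compactness]\label{prop:compactness}
Assume \eqref{eq:data}, and let $(y^h,\theta^h)$ be admissible solutions. Then there are
$u\in H^1(I;H^1(\Omega';\R^2))$ and $v\in H^1(I;H^2(\Omega'))$ with $u=0$, $v=0$,
$\nabla'v=0$ on $I\times\Gamma_D'$, and a function $\mu\ge0$ such that, for a subsequence,
\begin{align*}
u^h&\overset{*}{\weakly}u\ \text{ in }L^\infty(I;H^1(\Omega';\R^2)),&
\dot u^h&\weakly\dot u\ \text{ in }L^2(I;W^{1,s}(\Omega';\R^2)),\\
v^h&\overset{*}{\weakly}v\ \text{ in }L^\infty(I;H^1(\Omega')),&
\dot v^h&\weakly\dot v\ \text{ in }L^2(I;H^1(\Omega')),\\
\mu^h&\to\mu\ \text{ in }L^q(I\times\Omega'),&
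\mu^h&\weakly\mu\ \text{ in }L^r(I;W^{1,r}(\Omega'))
\end{align*}
for all $s\in[1,2)$, $q\in[1,\frac53)$, and $r\in[1,\frac54)$.
\end{proposition}

\subsection{The two-dimensional model}
Let $Q_W^3$ and $Q_R^3$ be the quadratic forms on $\R^{3\times3}_{\rm sym}$ given by
$\C_W^3=\partial_F^2\Wel(\Id)$ and $\C_R^3=4D(\Id,0)$. For $i\in\{W,R\}$, let
$Q_i^2(X)=\min\{Q_i^3(A)\colon A''=X\}$, with associated tensor $\C_i^2$. We impose the
compatibility condition (F.1) of \cite{BFM}: there are quadratic forms $Q_i^*$ with
\begin{equation}\label{eq:F}
Q_i^3(A)=Q_i^2(A'')+Q_i^*\big(A-\diag(A'',0)\big)\qquad\text{for all }A\in\R^{3\times3}_{\rm sym}.
\end{equation}
It implies $(\C_i^3A)''=\C_i^2A''$. With the Kronecker symbol $\delta$ and $\K=\K(0)$, we put
\[
\B\defas\delta_{\alpha2}\,\partial_{F\theta}\Wcpl(\Id,0),\qquad \bar c_V\defas c_V(\Id,0),\qquad
\tilde\K\defas\K''-\K_{33}^{-1}(\K_{31},\K_{32})\otimes(\K_{31},\K_{32}).
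\]
The strain of the plate, its variation, and the stress are the following functions on
$I\times\Omega$:
\begin{align*}
\eps&\defas e(u)+\tfrac12\nabla'v\otimes\nabla'v-x_3(\nabla')^2v,\\
\eps_v[\vphi_u,\vphi_v]&\defas e(\vphi_u)+\nabla'v\odot\nabla'\vphi_v-x_3(\nabla')^2\vphi_v,\\
\Sigma&\defas\C_W^2\eps+\C_R^2\dot\eps+\mu(\B)''.
\end{align*}
Note that $\dot\eps=\eps_v[\dot u,\dot v]$. The elastic energy is
$\phi_0(u,v)\defas\frac12\int_\Omega Q_W^2(\eps)$.

\begin{definition}[Weak solution of the plate equations]\label{def:plate}
Let $u$ and $v$ have the regularity and the boundary values stated in
Proposition~\ref{prop:compactness}, and let $0\le\mu\in L^1(I;W^{1,1}(\Omega'))$. The triple
$(u,v,\mu)$ is a \emph{weak solution} with initial values $(u_0,v_0,\mu_0)$ if $u(0)=u_0$,
$v(0)=v_0$,
\begin{equation}\label{eq:mech2D}
\int_I\int_\Omega\Sigma:\eps_v[\vphi_u,\vphi_v]=\int_I\int_{\Omega'}f\vphi_v
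\end{equation}
for all $(\vphi_u,\vphi_v)\in C^\infty(I\times\overline{\Omega'};\R^2\times\R)$ such that
$\vphi_u$, $\vphi_v$, and $\nabla'\vphi_v$ vanish on $I\times\Gamma_D'$, and
\begin{equation}\label{eq:heat2D}
\int_I\int_{\Omega'}\big(\tilde\K\nabla'\mu\cdot\nabla'\vphi_\mu-\bar c_V\mu\dot\vphi_\mu\big)
+\kappa\int_I\int_{\Gamma'}(\mu-\mu_\flat)\vphi_\mu
=\delta_{\alpha4}\int_I\int_\Omega Q_R^2(\dot\eps)\vphi_\mu+\bar c_V\int_{\Omega'}\mu_0\vphi_\mu(0)
\end{equation}
for all $\vphi_\mu\in C^\infty(I\times\overline{\Omega'})$ with $\vphi_\mu(T)=0$.
\end{definition}

Integrating out $x_3$ by $\av{x_3}=0$ and $\av{x_3^2}=\frac1{12}$, and taking $\vphi_v=0$ or
$\vphi_u=0$, one recovers the three equations of \cite[Definition~2.5]{BFM}. The requirement
$\nabla'\vphi_v=0$ on $\Gamma_D'$ is not printed there, but it is used in Step~4 of the proof
of \cite[Theorem~2.6]{BFM}. Without it, \eqref{eq:mech2D} would force the bending moment to
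vanish on the clamped edge.

\subsection{Main convergence result}

\begin{theorem}[Convergence to the plate equations]\label{thm:main}
Assume \eqref{eq:data} and \eqref{eq:F}. Let
$(u_0,v_0,\mu_0)\in H^1(\Omega';\R^2)\times H^2(\Omega')\times L^2(\Omega')$, and suppose that
\begin{equation}\label{eq:initial}
(u_0^h,v_0^h)\weakly(u_0,v_0)\ \text{ in }H^1,\qquad\mu_0^h\to\mu_0\ \text{ in }L^2,\qquad
h^{-4}\M(y_0^h)\to\phi_0(u_0,v_0).
\end{equation}
Then admissible solutions $(y^h,\theta^h)$ exist, and every sequence of them has a subsequence
converging as in Proposition~\ref{prop:compactness}. Each limit $(u,v,\mu)$ is a weak solution
in the sense of Definition~\ref{def:plate}, and for every $t\in I$
\begin{equation}\label{eq:balance}
\phi_0(u(t),v(t))+\int_0^t\int_\Omega\big(Q_R^2(\dot\eps)+\mu(\B)'':\dot\eps\big)
=\phi_0(u_0,v_0)+\int_0^t\int_{\Omega'}f\dot v .
\end{equation}
\end{theorem}

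For $\zeta(s)=\min\{s,s^{\alpha/4}\}$ this contains \cite[Theorem~2.6]{BFM}. The choice
$\zeta(s)=s$ covers the unmodified system for all $\alpha\in[2,4]$. Condition (F.2) of
\cite{BFM}, that the last row and column of $\B$ vanish, is not assumed.

\section{A Korn inequality on thin domains}\label{sec:korn}

We use the inequality of {\sc Ne\v{c}as} \cite{Necas}: on a bounded Lipschitz domain $O$,
every $w\in L^2(O)$ with mean value $w_O$ satisfies
$\|w-w_O\|_{L^2(O)}\le C\|\nabla w\|_{H^{-1}(O)}$. In contrast to \cite[Theorem~3.1]{BFM},
the next statement is restricted to coefficients near the identity, which is all we need.

\begin{proposition}[Korn inequality]\label{prop:korn}
There are $\delta,C>0$ such that for all $h\in(0,1]$, all
$F\in W^{1,p}(\Omega;\R^{3\times3})$ with $\|F-\Id\|_\infty\le\frac12$ and
$\|\nabla_hF\|_p\le\delta$, and all $\vphi\in H^1(\Omega;\R^3)$ vanishing on $\Gamma_D$,
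\[
\|\nabla_h\vphi\|_2\le\frac Ch\|\sym(F^T\nabla_h\vphi)\|_2 .
\]
\end{proposition}

\begin{proof}
Write a small piece of $\Gamma_D'$ as a Lipschitz graph and push it outwards by a bump
function. This gives a Lipschitz domain $\tilde\Omega'\supsetneq\Omega'$, independent of $h$,
with $\tilde\Omega'\cap\Gamma'\subset\Gamma_D'$. On
$\tilde\Omega=\tilde\Omega'\times(-\frac12,\frac12)$, the extension of $\vphi$ by zero belongs
to $H^1$. Choose any $W^{1,p}$-extension of $F$, denote its columns by $F_l$, and set
$M=F^T\nabla_h\vphi$ and $N=\sym M$. As distributions on $\tilde\Omega$,
\begin{align*}
r_{ljk}&\defas\partial_j^hM_{lk}-\partial_k^hM_{lj}
=\partial_j^hF_l\cdot\partial_k^h\vphi-\partial_k^hF_l\cdot\partial_j^h\vphi,\\
\partial_j^hM_{lk}&=\partial_j^hN_{kl}+\partial_k^hN_{jl}-\partial_l^hN_{jk}
+\tfrac12(r_{ljk}-r_{kjl}-r_{jkl}).
\end{align*}
The first formula holds for smooth $\vphi$ and extends by density. The second holds for any
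matrix field. Both $M$ and $r$ vanish on $\tilde\Omega\setminus\Omega$. In particular,
$|M_{\tilde\Omega}|\le C\|M-M_{\tilde\Omega}\|_{L^2(\tilde\Omega)}$. The Ne\v{c}as inequality,
$h\le1$, and the embedding $L^{6/5}\subset H^{-1}$ now give
\[
\|\nabla_h\vphi\|_2\le2\|M\|_2\le C\|\nabla_hM\|_{H^{-1}(\tilde\Omega)}
\le\frac Ch\|N\|_2+C\|r\|_{6/5}\le\frac Ch\|N\|_2+C\|\nabla_hF\|_3\|\nabla_h\vphi\|_2,
\]
where all Lebesgue norms are taken over $\Omega$. For small $\delta$, the last term is absorbed.
\end{proof}

Deformations of small energy satisfy the assumptions on $F$.

\begin{lemma}[Closeness to the identity]\label{lem:close}
If $y\in\mathcal S_h$ and $\M(y)\le1$, then
$\|F-\Id\|_\infty+\|\nabla_hF\|_p\le C\M(y)^{1/p}$.
\end{lemma}

\begin{proof}
Let $\eta=\M(y)^{1/p}$. By (H), $\|\nabla F\|_p\le\|\nabla_hF\|_p\le C\eta$, so
$\osc_\Omega F\le C\eta$ by Morrey's inequality. By (W), $\dist(F,SO(3))\le C\eta$ at some
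point. Hence $\|F-Q\|_\infty\le C\eta$ for some $Q\in SO(3)$. Since $Fe_3=e_3$ on $\Gamma_D$,
we get $|Qe_3-e_3|\le C\eta$. The map $x'\mapsto y(x',0)-Q(x',0)$ has Lipschitz constant at
most $C\eta$. Evaluating it at two fixed points $a\ne b$ of $\Gamma_D'$ gives
$|(Q-\Id)(a-b,0)|\le C\eta$. As $Q$ preserves cross products, $|Q-\Id|\le C\eta$.
\end{proof}

\section{A priori bounds for admissible solutions}\label{sec:apriori}

\subsection{Time discretization and an auxiliary lemma}
In the following quoted result, $h$ is fixed.

\begin{theorem}[Convergence of the staggered scheme, \cite{BFK}]\label{thm:scheme}
There is a weak solution $(y,\theta)$ which satisfies \eqref{eq:A1} with equality for
a.e.\ $t$, and which is approximated as follows. For a sequence $\tau\to0$ with
$T/\tau\in\mathbb N$, there are $(y^n,\theta^n)\in\mathcal S_h\times H^1_+(\Omega)$,
$1\le n\le T/\tau$, such that
\begin{equation}\label{eq:discrete}
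\int_\Omega\frac{m^n-m^{n-1}}{\tau}\,\vphi
+\int_\Omega\mathcal K(F^{n-1},\theta^{n-1})\nabla_h\theta^n\cdot\nabla_h\vphi
=\int_\Omega g^n\vphi+\kappa\int_\Gamma(\theta_\flat^n-\theta^n)\vphi
\end{equation}
for all $\vphi\in H^1(\Omega)$. Here, $(y^0,\theta^0)=(y_0^h,\theta_0^h)$,
$F^n=\nabla_hy^n$, $\delta_\tau F^n=(F^n-F^{n-1})/\tau$, $m^n=\Win(F^n,\theta^n)$,
$g^n=g(F^{n-1},\delta_\tau F^n,\theta^{n-1})$, and $\theta_\flat^n$ is the mean of
$\theta_\flat^h$ over $I_n=((n-1)\tau,n\tau]$. Regarded as step functions with these values on
$I_n$, both $F^n$ and $F^{n-1}$ converge uniformly to $F$, both $\theta^n$ and $\theta^{n-1}$
converge to $\theta$ in $L^1(I\times\Omega)$, and $\delta_\tau F^n$ converges strongly to
$\dot F$ in $L^2(I\times\Omega)$.
\end{theorem}

See \cite[Theorem~2.3 and Proposition~3.8]{BFK}, and \cite[Proposition~2.5]{BFK} for the
truncated source. The scheme is restated for external temperatures in $L^2$ in
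\cite[Section~2.2]{BFHKM}, and the energy balance comes from the chain rule
\cite[Proposition~3.6]{MR}. We apply this theory as it is applied in \cite[Section~2.1]{BFM},
with two changes of setting that do not affect its proofs. The coefficient $\kappa$, of which
only the sign and the boundedness matter, is zero on the two faces of the plate. Also, the
data are not written in the small-strain scaling under which \cite{BFK} introduces the
truncation. Indeed, apart from the continuity of $\zeta$ and $0\le\zeta(s)\le s$, one only needs
$m^{n-1}+\tau g^n\ge0$ to obtain $\theta^n\ge0$. By \eqref{eq:primitives}, this holds once
$\|F^n-F^{n-1}\|_\infty$ is small, and thus for small $\tau$.

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
Take the solution of Theorem~\ref{thm:scheme}. By weak lower semicontinuity of $\M$,
\eqref{eq:A1} holds for every $t$. Fix $k>0$ and put $a^n=T_k\theta^n$. The concave function
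$a\mapsto am^{n-1}-\Lambda(F^{n-1},a)$ attains its maximum over $[0,k]$ at $a^{n-1}$, with value
$\Psi_k(F^{n-1},\theta^{n-1})$. Comparing with its value at $a^n$, we find
\[
\Psi_k(F^n,\theta^n)-\Psi_k(F^{n-1},\theta^{n-1})+\Lambda(F^n,a^n)-\Lambda(F^{n-1},a^n)
\le(m^n-m^{n-1})a^n .
\]
We test \eqref{eq:discrete} with $a^n$ and note that
$(\theta_\flat^n-\theta^n)a^n\le\theta_\flat^nT_k\theta_\flat^n$. Summation up to
$j=\lceil t/\tau\rceil$ gives
\begin{align*}
&\int_\Omega\Psi_k(F^j,\theta^j)
+\tau\sum_{n=1}^j\int_\Omega\mathcal K(F^{n-1},\theta^{n-1})\nabla_ha^n\cdot\nabla_ha^n\\
&\quad\le\int_\Omega\Psi_k(F_0^h,\theta_0^h)
+\tau\sum_{n=1}^j\bigg(\kappa\int_\Gamma\theta_\flat^nT_k\theta_\flat^n
+\int_\Omega\Big(g^na^n-\frac{\Lambda(F^n,a^n)-\Lambda(F^{n-1},a^n)}{\tau}\Big)\bigg).
\end{align*}
The last integrand depends on $\delta_\tau F^n$ through a linear term and the Lipschitz
function $\zeta$ of a quadratic term. All coefficients are bounded and converge in measure.
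As $\delta_\tau F^n$ converges strongly in $L^2$, the right-hand side tends to that of
\eqref{eq:A2}. Taking $t=T$, we see that $a^n$ is bounded in $L^2(I;H^1(\Omega))$, so it
converges weakly there to $T_k\theta$. The conductivities are uniformly elliptic, bounded, and
convergent in measure, so the second term on the left is lower semicontinuous. The first term
converges for a.e.\ $t$ along a subsequence. This proves \eqref{eq:A2}.
\end{proof}

\begin{lemma}[Constitutive estimates]\label{lem:const}
There is $\rho\in(0,\frac12]$ such that the following holds for $|F-\Id|\le\rho$, $\theta\ge0$,
and $k>0$. The matrix $F^{-1}(\partial_FW+\partial_{\dot F}R)$ is symmetric, and
\begin{gather}
|E|^2\le C\Wel,\qquad\Wel=\tfrac12Q_W^3(E)+O(|E|^3),\qquad
F^{-1}\partial_F\Wel=\C_W^3E+O(|E|^2),\label{eq:taylor}\\
|\partial_F\Wcpl|\le CT_1\theta,\qquad|\partial_F\Wcpl:\dot F|\le CT_1\theta\,|\dot E|,\qquad
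|\partial_F\Lambda(F,T_k\theta):\dot F|\le CT_k\theta\,T_1\theta\,|\dot E|.\label{eq:cpl}
\end{gather}
\end{lemma}

\begin{proof}
Let $V$ be frame indifferent. Differentiating $V(e^{sA}F)$ at $s=0$ for skew-symmetric $A$
shows that $\partial_FV\,F^T$ is symmetric. Hence so is $F^{-1}\partial_FV$, and
$\partial_FV:\dot F=F^{-1}\partial_FV:\dot E$. Also $F^{-1}\partial_{\dot F}R=4D\dot E$ is
symmetric. By (C) and \eqref{eq:primitives}, both $\partial_F\Wcpl$ and
$\partial_F\Win=\partial_F\Wcpl-\theta\partial_{F\theta}\Wcpl$ are bounded by $CT_1\theta$.
Taking $V=\Wcpl$ and $V=\Lambda$ gives \eqref{eq:cpl}. Next, $\Wel(F)=\hat W(E)$, where
$\hat W(E)=\Wel(\sqrt{\Id+2E})$ is $C^3$ near $0$ with $\hat W(0)=0$, $\partial\hat W(0)=0$,
and $\partial^2\hat W(0)=\C_W^3$. Since $F^{-1}\partial_F\Wel=\partial\hat W(E)$ and
$|E|\le C\dist(F,SO(3))$, \eqref{eq:taylor} follows.
\end{proof}

\subsection{Bounds on the energy and the temperature}

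\begin{proposition}[A priori estimates]\label{prop:apriori}
Assume \eqref{eq:data}. For small $h$, every admissible solution satisfies
\begin{gather}
\sup_{t\in I}\M(y(t))+\int_I\int_\Omega\big(|\dot E|^2+h^2|\dot F|^2+(T_1\theta)^2+|g|\big)\le Ch^4,
\label{eq:energy}\\
\|\theta\|_{L^q(I\times\Omega)}\le C_qh^\alpha\quad\text{for }1\le q<\tfrac53,\qquad
\|\nabla_h\theta\|_{L^r(I\times\Omega)}\le C_rh^\alpha\quad\text{for }1\le r<\tfrac54.
\label{eq:temp}
\end{gather}
\end{proposition}

\begin{proof}
\textit{Step 1 (Energy):} By Lemma~\ref{lem:close}, there is $\eta>0$, independent of $h$, such
that Proposition~\ref{prop:korn} and Lemma~\ref{lem:const} apply whenever $\M(y)\le\eta$. The
function $\Phi$ in \eqref{eq:A1} is continuous and nonnegative, and $\Phi(0)<\eta$ for small
$h$. Let $[0,t_*]\subset I$ be the largest interval on which $\Phi\le\eta$. On this interval,
the Poincar\'e inequality and Proposition~\ref{prop:korn} give
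\begin{equation}\label{eq:rate}
\|\dot y\|_2\le C\|\dot F\|_2\le Ch^{-1}\|\dot E\|_2 .
\end{equation}
Recall that $\xi\ge4c_0|\dot E|^2$ and $\|h^{-1}f_h\|_{L^2(I\times\Omega)}\le Ch^2$. From the
definition of $\Phi$, \eqref{eq:cpl}, and Young's inequality we obtain
\begin{equation}\label{eq:mechest}
\Phi(t)+\frac12\int_0^t\int_\Omega\xi\le Ch^4+C\int_0^t\|T_1\theta\|_2^2\qquad\text{for }t\le t_*.
\end{equation}
By \eqref{eq:Psi}, $\frac{c_0}2\theta\,T_k\theta\le\Psi_k\le C_0\theta\,T_k\theta$. Therefore
\eqref{eq:A2} and \eqref{eq:cpl} imply, for a.e.\ $t\le t_*$,
\begin{equation}\label{eq:heatest}
\int_\Omega(\theta\,T_k\theta)(t)+\int_0^t\|\nabla_hT_k\theta\|_2^2
\le C\int_\Omega\theta_0^hT_k\theta_0^h+C\int_I\int_\Gamma\theta_\flat^hT_k\theta_\flat^h
+Ck\int_0^t\int_\Omega\big(\xi+(T_1\theta)^2\big).
\end{equation}
Take $k=1$. Since $(T_1s)^2\le s\,T_1s\le s^2$, the data contribute at most
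$Ch^{2\alpha}\le Ch^4$. Inserting \eqref{eq:mechest}, we get
$\|T_1\theta(t)\|_2^2\le Ch^4+C\int_0^t\|T_1\theta\|_2^2$. Gronwall's lemma yields
$\|T_1\theta(t)\|_2^2\le Ch^4$, so the right-hand side of \eqref{eq:mechest} is at most $Ch^4$,
with $C$ independent of $t_*$. For small $h$ this forces $t_*=T$. Now \eqref{eq:energy} follows
from \eqref{eq:rate}, \eqref{eq:mechest}, and $|g|\le C(\xi+(T_1\theta)^2)$.

\textit{Step 2 (Temperature):} By Step~1, \eqref{eq:data}, and $\alpha\le4$, the right-hand
side of \eqref{eq:heatest} is at most $Ckh^\alpha$. We replace $k$ by $kh^\alpha$ and find that
$\vartheta=h^{-\alpha}\theta$ satisfies
\[
\operatorname*{ess\,sup}_{t\in I}\int_\Omega\vartheta\,T_k\vartheta
+\int_I\|\nabla_hT_k\vartheta\|_2^2\le Ck\qquad\text{for all }k>0.
\]
With $k=1$ and $\vartheta\le1+\vartheta\,T_1\vartheta$, this bounds $\vartheta$ in
$L^\infty(I;L^1(\Omega))$. By the inequalities of H\"older and Sobolev on $\Omega$,
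\[
k^{8/3}|\{\vartheta\ge k\}|\le\int_I\|T_k\vartheta\|_{8/3}^{8/3}
\le\int_I\|\vartheta\|_1^{2/3}\|T_k\vartheta\|_6^2
\le C\int_I\|T_k\vartheta\|_{H^1(\Omega)}^2\le Ck,
\]
where level sets are measured in $I\times\Omega$. Thus $|\{\vartheta\ge k\}|\le Ck^{-5/3}$.
Given $\lambda>0$, the choice $k=\lambda^{3/4}$ leads to
\[
|\{|\nabla_h\vartheta|>\lambda\}|\le|\{\vartheta\ge k\}|+|\{|\nabla_hT_k\vartheta|>\lambda\}|
\le Ck^{-5/3}+Ck\lambda^{-2}\le C\lambda^{-5/4}.
\]
Integrating these two distribution functions gives \eqref{eq:temp}.
\end{proof}

\section{Passage to the two-dimensional limit}\label{sec:limit}

On the fixed domain $\Omega'$ we use the classical Korn inequality
$\|w\|_{W^{1,q}}\le C_q\|e(w)\|_q$, valid for $1<q<\infty$ and $w=0$ on $\Gamma_D'$. We also use
the following consequence of H\"older's inequality on sets of finite measure.
\begin{itemize}[leftmargin=2.5em]
\item[(P)] If $b_h$ is bounded in $L^\infty$ and tends to $b$ in measure, and $w_h$ is bounded
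in $L^q$ with $1<q<\infty$, then $(b_h-b)w_h\to0$ strongly in $L^1$ and weakly in $L^q$.
\end{itemize}

\subsection{Rigidity}
Given $y^h\in\mathcal S_h$, we set
\[
A^h\defas h^{-1}(F^h-\Id),\qquad U^h\defas h^{-2}\big((y_1^h,y_2^h)-x'\big),\qquad
\beta^h\defas-12\av{x_3U^h}.
\]
The functions $u^h=\av{U^h}$, $v^h$, and $\beta^h$ belong to $C^1(\overline{\Omega'})$ and vanish
on $\Gamma_D'$. Directly from the definitions,
\begin{gather}
(A^h)''=h\nabla'U^h,\qquad(A_{13}^h,A_{23}^h)=\partial_3U^h,\qquad
\av{(A_{31}^h,A_{32}^h)}=\nabla'v^h,\label{eq:entries}\\
\sym A^h=h^{-1}E^h-\tfrac h2(A^h)^TA^h,\qquad
e(U^h)=\big(h^{-2}E^h-\tfrac12(A^h)^TA^h\big)''.\label{eq:symA}
\end{gather}
An integration by parts shows that
\begin{equation}\label{eq:beta}
\beta^h=-\av{\omega\,\partial_3U^h},\qquad\text{where }\omega=\tfrac32(1-4x_3^2)\ge0
\text{ and }\av\omega=1.
\end{equation}

\begin{lemma}[Rigidity]\label{lem:rigidity}
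Let $\M(y^h)\le Ch^4$ and $2\le q<\infty$. Then, for small $h$,
\begin{gather}
\|E^h\|_2\le Ch^2,\qquad\|E^h\|_\infty\le Ch,\qquad
\|U^h-u^h+x_3\beta^h\|_\infty\le Ch^{2/p},\label{eq:rig1}\\
\|u^h\|_{H^1}+\|v^h\|_{H^1}+\|\beta^h\|_{H^1}\le C,\qquad\|A^h\|_q\le C_q,\qquad
\|A^h-J(\beta^h)\|_q\le C_q(h^{2/p}+h^{2/q}).\label{eq:rig2}
\end{gather}
\end{lemma}

\begin{proof}
We omit the index $h$. By Lemma~\ref{lem:close},
$\|F-\Id\|_\infty+\|\nabla_hF\|_p\le Ch^{4/p}$, and \eqref{eq:taylor} gives $\|E\|_2\le Ch^2$.
In view of \eqref{eq:E}, Proposition~\ref{prop:korn} with the coefficient $\frac12(F+\Id)$ and
$\vphi=y-(x',hx_3)$ shows $\|A\|_2\le C$.

\textit{Step 1 (Oscillation across the thickness):} Each $x'\in\Omega'$ is the vertex of a
sector $Z'\subset\Omega'$ of radius $h$ and fixed aperture. In the variables $(x',hx_3)$, the
cell $Z=Z'\times(-\frac12,\frac12)$ is congruent to a fixed convex set dilated by $h$. Morrey's
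inequality on that set gives
\[
\osc_ZF\le Ch^{1-3/p}\big(h\|\nabla_hF\|_p^p\big)^{1/p}\le Ch^{1+2/p}.
\]
Hence $\sup_Z|E|\le C\osc_ZF+|Z|^{-1/2}\|E\|_2\le Ch$. Moreover, $A$ oscillates by at most
$Ch^{2/p}$ on each vertical segment. By \eqref{eq:entries} and \eqref{eq:beta},
\begin{equation}\label{eq:osc}
\|A-\av A\|_\infty+\|\partial_3U+\beta\|_\infty\le Ch^{2/p}.
\end{equation}
As $\av{U-u+x_3\beta}=0$, this completes the proof of \eqref{eq:rig1}.

\textit{Step 2 (Proof of \eqref{eq:rig2}):} Taking the first moment in \eqref{eq:symA}, we get
\[
e(\beta)=-12h^{-2}\av{x_3E''}+6\big\langle x_3\big(A^TA-\av A^T\av A\big)''\big\rangle .
\]
This is bounded in $L^2$ by \eqref{eq:osc} and $\|A\|_2\le C$. By Korn's inequality, $\beta$ is
bounded in $H^1(\Omega')$, and thus in $L^q(\Omega')$.

The matrix $X=A-J(\beta)$ is controlled by $\sym X=\sym A$, by
$(X_{13},X_{23})=\partial_3U+\beta$, and by $X''=A''$. Since $\av{A''}=h\nabla'u$, Korn's
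inequality gives $\|\av{A''}\|_q\le C_q\|\sym A\|_q$. With \eqref{eq:osc} and \eqref{eq:symA},
it follows that
\[
\|X\|_q\le C_q\big(h^{2/p}+\|\sym A\|_q\big)
\le C_q\big(h^{2/p}+h^{-1}\|E\|_q+h^{4/p}(\|X\|_q+\|\beta\|_q)\big).
\]
By interpolation in \eqref{eq:rig1}, $h^{-1}\|E\|_q\le Ch^{2/q}$. Absorbing $\|X\|_q$ proves
the last two estimates in \eqref{eq:rig2}. Finally, $\|A\|_4\le C$, \eqref{eq:entries}, and
\eqref{eq:symA} bound $e(u)$ and $\nabla'v$ in $L^2$, and hence $u$ and $v$ in $H^1$.
\end{proof}

\subsection{Compactness}
From now on, $(y^h,\theta^h)$ are admissible solutions, and subsequences are not relabeled. By
\eqref{eq:energy}, Lemma~\ref{lem:rigidity} applies uniformly in $t\in I$, and $F^h\to\Id$
uniformly. By \eqref{eq:temp}, $\theta^h\to0$ in measure.

We recall \cite[Corollary~4]{Simon} for Banach spaces $X\subset B\subset Y$ with the first
embedding compact. A set bounded in $L^1(I;X)$ with derivatives bounded in $L^1(I;Y)$ is
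precompact in $L^1(I;B)$. If the bounds hold in $L^\infty(I;X)$ and $L^2(I;Y)$, it is
precompact in $C(I;B)$.

\begin{proof}[Proof of Proposition~\ref{prop:compactness}]
\textit{Step 1 (Displacements):} By \eqref{eq:energy}, $\dot A^h$ and $h^{-2}\dot E^h$ are
bounded in $L^2(I\times\Omega)$. So are $\dot\beta^h$ and $\nabla'\dot v^h$, by
\eqref{eq:entries} and \eqref{eq:beta}. Furthermore,
$e(\dot u^h)=\av{h^{-2}\dot E^h-\sym((A^h)^T\dot A^h)}''$ is bounded in $L^2(I;L^s)$ for all
$s<2$, by \eqref{eq:rig2}. The inequalities of Korn and Poincar\'e and \eqref{eq:rig2} give the
stated convergences of $u^h$ and $v^h$ for a subsequence. They also show that $u^h(t)\weakly u(t)$
and $v^h(t)\weakly v(t)$ in $H^1$ for every $t$. We may assume that $\beta^h$ converges in
$C(I;L^4(\Omega'))$. By \eqref{eq:entries} and \eqref{eq:rig2}, its limit is $\nabla'v$. Therefore,
\begin{equation}\label{eq:convA}
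A^h\to J(\nabla'v)\ \text{ in }C(I;L^4(\Omega)),\qquad
\beta^h(t)\weakly\nabla'v(t)\ \text{ in }H^1(\Omega')\text{ for every }t\in I.
\end{equation}
In particular, $u$, $v$, and $\nabla'v$ vanish on $\Gamma_D'$.

\textit{Step 2 (Strain):} For a further subsequence, $h^{-2}E^h$ has a weak limit $G$ in
$H^1(I;L^2(\Omega))$. By \eqref{eq:rig1}, $U^h\weakly u-x_3\nabla'v$ in $L^2(I\times\Omega)$.
We pass to the limit in the second identity of \eqref{eq:symA} in the sense of distributions.
Using \eqref{eq:convA} and \eqref{eq:J}, we arrive at
\begin{equation}\label{eq:convE}
h^{-2}E^h\weakly G\ \text{ in }H^1(I;L^2(\Omega)),\qquad G''=\eps .
\end{equation}
Thus $(\nabla')^2v=-12\av{x_3G''}$ belongs to $H^1(I;L^2)$, and $v\in H^1(I;H^2(\Omega'))$.
Then also $e(u)=\av{G''}-\frac12\nabla'v\otimes\nabla'v$ belongs to $H^1(I;L^2)$, and Korn's
inequality gives $u\in H^1(I;H^1(\Omega';\R^2))$.

\textit{Step 3 (Temperature):} By \eqref{eq:temp}, we may assume that
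\begin{equation}\label{eq:convtheta}
h^{-\alpha}\theta^h\weakly\mu\ \text{ in }L^r(I;W^{1,r}(\Omega)),\qquad
h^{-\alpha}\nabla_h\theta^h\weakly(\nabla'\mu,\gamma)\ \text{ in }L^r(I\times\Omega)
\end{equation}
for all $r<\frac54$, with some function $\gamma$ and some $\mu\ge0$ independent of $x_3$. This
gives the weak convergence of $\mu^h$. Set $m^h=h^{-\alpha}\av{\Win(F^h,\theta^h)}$. By
\eqref{eq:primitives}, $\Win(F^h,\theta^h)=b_h\theta^h$, where $b_h$ is bounded and tends to
$\bar c_V$ in measure. The same holds for the initial data. Hence (P) shows
\begin{equation}\label{eq:convm}
m^h-\bar c_V\mu^h\to0\ \text{ in }L^1(I\times\Omega'),\qquad
h^{-\alpha}\av{\Win(F_0^h,\theta_0^h)}-\bar c_V\mu_0^h\to0\ \text{ in }L^1(\Omega').
\end{equation}
Let $Y=H^3(\Omega')^*$, into which $L^1(\Omega')$ embeds compactly. We use \eqref{eq:heat3D} with
test functions independent of $x_3$. By \eqref{eq:data}, \eqref{eq:energy}, \eqref{eq:temp},
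and the trace theorem, $\dot m^h$ is bounded in $L^1(I;Y)$. So $m^h$ is precompact in
$L^1(I;Y)$, and \eqref{eq:convm} yields $\mu^h\to\mu$ in $L^1(I;Y)$. Ehrling's inequality
$\|w\|_1\le\lambda\|w\|_{W^{1,1}}+C_\lambda\|w\|_Y$, valid for all $\lambda>0$, improves this to
convergence in $L^1(I\times\Omega')$. Interpolation with \eqref{eq:temp} gives convergence in
$L^q$ for $q<\frac53$.
\end{proof}

\subsection{Convergence of solutions}
To test \eqref{eq:mech2D} with $(\dot u,\dot v)$, we need a density statement. We include its
proof because $\Gamma_D'$ is an arbitrary open subset of $\Gamma'$. Let $\Gamma^*$ be the closure
of $\Gamma_D'$, and let $H_D^1$ be the closure in $H^1(\Omega')$ of the functions in
$C^1(\overline{\Omega'})$ that vanish on $\Gamma^*$.

\begin{lemma}[Density]\label{lem:density}
Let $j\in\{1,2\}$. If $w\in H^j(\Omega')$ and its derivatives of order less than $j$, including
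$w$ itself, belong to $H_D^1$, then $w$ is a limit in $H^j(\Omega')$ of functions in
$C_c^\infty(\R^2\setminus\Gamma^*)$.
\end{lemma}

\begin{proof}
By Hedberg's theorem \cite[Theorem~9.1.3]{AH}, a function in $H^j(\R^2)$ belongs to
$H_0^j(\R^2\setminus\Gamma^*)$ if its derivatives of each order $i<j$ vanish on $\Gamma^*$ up to
a set of zero $H^{j-i}$-capacity. We check this for the Stein extension of $w$
\cite[Chapter~VI]{Stein}. The Stein extension of any $z\in H_D^1$ is an $H^1$-limit of continuous
functions vanishing on $\Gamma^*$, so it vanishes quasi-everywhere on $\Gamma^*$. The same is
true of every other $H^1$-extension of $z$, because quasi-every point is a Lebesgue point
\cite[Theorem~6.2.1]{AH} and $\Omega'$ has positive lower density at its boundary points. This
settles the derivatives of order $j-1$. If $j=2$, the extension of $w$ is continuous and vanishes
on $\Gamma_D'$, hence everywhere on $\Gamma^*$.
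\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Propositions~\ref{prop:existence} and~\ref{prop:compactness}, it remains to verify
the equations and the energy balance for a limit $(u,v,\mu)$. We may assume
\eqref{eq:convA}--\eqref{eq:convm}. The conditions $u(0)=u_0$ and $v(0)=v_0$ hold because $u^h(t)$
and $v^h(t)$ converge weakly for every $t$.

\textit{Step 1 (Mechanical equation):} By Lemma~\ref{lem:const}, the rescaled stress
\[
S^h\defas h^{-2}(F^h)^{-1}(\partial_FW+\partial_{\dot F}R)
=\C_W^3\frac{E^h}{h^2}+O\Big(\frac{|E^h|^2}{h^2}\Big)
+\frac{(F^h)^{-1}\partial_F\Wcpl}{h^2}+4D\frac{\dot E^h}{h^2}
\]
is symmetric. It is bounded in $L^2(I\times\Omega)$ by \eqref{eq:cpl}, \eqref{eq:energy}, and
\eqref{eq:rig1}, and the second term tends to zero. By \eqref{eq:primitives}, the third term
equals $h^{\alpha-2}b_h\,h^{-\alpha}\theta^h$, where $b_h$ is bounded and tends to
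$\partial_{F\theta}\Wcpl(\Id,0)$ in measure. Thus (P), \eqref{eq:convE}, \eqref{eq:convtheta},
and \eqref{eq:F} give
\[
S^h\weakly S\defas\C_W^3G+\mu\B+\C_R^3\dot G\ \text{ in }L^2(I\times\Omega),\qquad S''=\Sigma .
\]
Let $(\vphi_u,\vphi_v)$ be as in Definition~\ref{def:plate}, and let
$\chi\in C_c^\infty(I\times\Omega)$. We test \eqref{eq:mech3D} with
\[
\vphi^h\defas\Big(h^2(\vphi_u-x_3\nabla'\vphi_v),\ h\vphi_v+h^3\int_0^{x_3}\chi(t,x',z)\,{\rm d}z\Big).
\]
This function vanishes on $I\times\Gamma_D$ and satisfies $|\nabla_h^2\vphi^h|\le Ch$ as well as
\[
\nabla_h\vphi^h=hJ(\nabla'\vphi_v)+h^2\diag\big(\nabla'\vphi_u-x_3(\nabla')^2\vphi_v,\ \chi\big)+O(h^3).
\]
The leading term is skew-symmetric. Since $F^h=\Id+hA^h$, \eqref{eq:convA} and \eqref{eq:J} imply
\[
h^{-2}\sym\big((F^h)^T\nabla_h\vphi^h\big)\to
\diag\big(\eps_v[\vphi_u,\vphi_v],\ \chi+\nabla'v\cdot\nabla'\vphi_v\big)
\quad\text{strongly in }L^2(I\times\Omega).
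\]
We divide \eqref{eq:mech3D} by $h^4$. The first integrand becomes
$S^h:h^{-2}\sym((F^h)^T\nabla_h\vphi^h)$. By (H) and \eqref{eq:energy},
$\|\partial_GH(\nabla_h^2y^h)\|_1\le Ch^{4-4/p}$, so the hyperstress contributes
$O(h^{1-4/p})$, which vanishes as $p>4$. In the limit,
\[
\int_I\int_\Omega\Sigma:\eps_v[\vphi_u,\vphi_v]+S_{33}(\chi+\nabla'v\cdot\nabla'\vphi_v)
=\int_I\int_{\Omega'}f\vphi_v .
\]
The choice $(\vphi_u,\vphi_v)=0$ shows $S_{33}=0$, and \eqref{eq:mech2D} follows.

\textit{Step 2 (Energy balance):} Let $\mathcal V$ be the closure of
$C_c^\infty(\R^2\setminus\Gamma^*;\R^2\times\R)$ in $H^1(\Omega';\R^2)\times H^2(\Omega')$. This
space is separable, and $\Sigma\in L^2(I\times\Omega)$. So \eqref{eq:mech2D} implies, for
a.e.\ $t$,
\[
\int_\Omega\Sigma(t):\eps_{v(t)}[\vphi_u,\vphi_v]=\int_{\Omega'}f(t)\vphi_v
\qquad\text{for all }(\vphi_u,\vphi_v)\in\mathcal V.
\]
The components of $u(t)$, $v(t)$, and $\nabla'v(t)$ lie in $H_D^1$, being weak limits of those
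of $u^h(t)$, $v^h(t)$, and $\beta^h(t)$. By Lemma~\ref{lem:density}, $(u,v)$ takes values in
$\mathcal V$, and so does $(\dot u,\dot v)$. We insert this pair and use
$\eps_v[\dot u,\dot v]=\dot\eps$ and
$\int_\Omega\C_W^2\eps:\dot\eps=\frac{\rm d}{{\rm d}t}\phi_0(u,v)$. Integration in time gives
\eqref{eq:balance} for every $t\in I$.

\textit{Step 3 (Heat source):} Denote by $g^h$ and $\xi^h$ the values of $g$ and $\xi$ along
$(y^h,\theta^h)$. We claim that
\begin{equation}\label{eq:source}
h^{-\alpha}g^h\to\delta_{\alpha4}\,Q_R^2(\dot\eps)\qquad\text{in }L^1(I\times\Omega).
\end{equation}
For $\alpha<4$, this is immediate from \eqref{eq:energy}. Let $\alpha=4$. Since
$(T_1s)^2\le s^{3/2}$, \eqref{eq:temp} gives $\|T_1\theta^h\|_{L^2(I\times\Omega)}\le Ch^3$. By
\eqref{eq:cpl} and \eqref{eq:energy}, $h^{-4}\partial_F\Wcpl:\dot F^h\to0$ in
$L^1(I\times\Omega)$. It remains to treat $h^{-4}\xi^h=|Z^h|^2$, where, by (P),
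\[
Z^h\defas(4D)^{1/2}h^{-2}\dot E^h\weakly Z\defas(\C_R^3)^{1/2}\dot G
\qquad\text{in }L^2(I\times\Omega).
\]
From \eqref{eq:taylor}, \eqref{eq:rig1}, and $h^{-2}E^h(T)\weakly G(T)$ we obtain
\[
\liminf_{h\to0}h^{-4}\M(y^h(T))\ge\frac12\int_\Omega Q_W^3(G(T))\ge\phi_0(u(T),v(T)).
\]
We divide \eqref{eq:A1} at $t=T$ by $h^4$ and note that
$\int_\Omega f_h\dot y_3^h=h\int_{\Omega'}f_h\dot v^h$. With \eqref{eq:initial} and
\eqref{eq:balance}, this gives
\[
\limsup_{h\to0}\int_I\int_\Omega|Z^h|^2
\le\phi_0(u_0,v_0)-\phi_0(u(T),v(T))+\int_I\int_{\Omega'}f\dot v
=\int_I\int_\Omega Q_R^2(\dot\eps).
\]
On the other hand, $Q_R^2(\dot\eps)\le Q_R^3(\dot G)=|Z|^2$ pointwise. Hence $Z^h\to Z$ strongly
in $L^2$ and $|Z|^2=Q_R^2(\dot\eps)$ a.e., which proves \eqref{eq:source}.

\textit{Step 4 (Heat equation):} Let $\vphi_\mu,\psi\in C^\infty(I\times\overline{\Omega'})$
vanish at $t=T$. We test \eqref{eq:heat3D} with $\vphi^h=\vphi_\mu+hx_3\psi$ and divide by
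$h^\alpha$. Here, $\vphi^h\to\vphi_\mu$, $\dot\vphi^h\to\dot\vphi_\mu$, and
$\nabla_h\vphi^h\to(\nabla'\vphi_\mu,\psi)$ uniformly. By (P) and \eqref{eq:convtheta}, the flux
term tends to
\[
\int_I\int_{\Omega'}\K\,(\nabla'\mu,\av\gamma)\cdot(\nabla'\vphi_\mu,\psi).
\]
All other terms tend to their counterparts in \eqref{eq:heat2D}. This follows from
\eqref{eq:convm}, \eqref{eq:source}, \eqref{eq:data}, \eqref{eq:initial}, and the weak convergence
of the traces implied by \eqref{eq:convtheta}. The choice $\vphi_\mu=0$ shows
$\av\gamma=-\K_{33}^{-1}(\K_{31}\partial_1\mu+\K_{32}\partial_2\mu)$. Consequently,
$\K\,(\nabla'\mu,\av\gamma)=(\tilde\K\nabla'\mu,0)$, and \eqref{eq:heat2D} follows.
\end{proof}

\end{document}
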